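# Balancing polyhedra with shears: a short proof of the mechanical complexity formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domokos, Kovács, Lángi, Regős and Varga determined the least mechanical complexity of a homogeneous convex polyhedron with $S\ge2$ stable and $U\ge2$ unstable equilibria. We give a short proof of their theorem. It uses tall pyramids, one inductive step (cut off a corner, then shear), and polarity about the Santaló point. It needs no computer-found examples, no fixed point theorem, and no estimate for the motion of the centroid.

## 1. Introduction

### The theorem

A *polyhedron* is a three-dimensional convex polytope. We write $f,e,v$ for its numbers of faces, edges and vertices.

Let $z$ be an interior point of a polyhedron $P$. A point $q\in\partial P$ is an *equilibrium* with respect to $z$ if the plane $\Pi$ through $q$ perpendicular to $q-z$ supports $P$. It is *nondegenerate* if $q$ lies in the relative interior of $\Pi\cap P$. It is then *stable*, a *saddle*, or *unstable* according as $\dim(\Pi\cap P)$ is $2$, $1$ or $0$.

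We say that $(P,z)$ has *type* $(S,U)$ if all its equilibria are nondegenerate, exactly $S$ are stable, and exactly $U$ are unstable. Nondegeneracy is also the standing convention in [1]. By the classical Poincaré–Hopf formula, the number of saddles is then $H=S+U-2$ (see [2, §3]).

The class $(S,U)^E$ consists of the polyhedra of type $(S,U)$ with respect to their centroids. The *mechanical complexity* of such a polyhedron is
$$
C(P)=(f+e+v)-(S+H+U)=2(f+v-S-U), \tag{1}
$$
where the second equality uses Euler's formula. Let $C(S,U)$ be the infimum of $C(P)$ over $(S,U)^E$.

A pair of integers $(f,v)$ is *polyhedral* if $v\le 2f-4$ and $f\le 2v-4$. These inequalities force $f,v\ge4$. Put
$$
R(S,U)=\min\{f+v-S-U:\ (f,v)\text{ polyhedral},\ f\ge S,\ v\ge U\}.
$$

**Theorem A** (Domokos, Kovács, Lángi, Regős and Varga [1]). *For all integers $S,U\ge2$, we have $C(S,U)=2R(S,U)$.*

### Previous work

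To my knowledge, the proof in [1] is the only one in the literature; see [2] for a survey of the subject. The lower bound is immediate. For the upper bound, [1] starts from regular pyramids and fourteen polyhedra found by computer search. It then uses:

- corner cutting, controlled by an estimate for the displacement of the centroid;
- stacking a tetrahedron on a face, controlled by an intermediate value argument;
- a shallow truncation of a face, located by a consequence of Brouwer's theorem, and a variant of it for the other parity;
- either polarity with a correction by the inverse function theorem, or two further constructions dual to the shallow truncations.

### What is new

The difficulty is that modifying a polyhedron moves its centroid. We handle this by using the fact that the centroid commutes with affine maps. An affine map fixing the plane of a face pointwise can put the centroid directly over any prescribed point of that plane.

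This argument uses almost nothing else about the centroid. Call a map $Z$ a *centre* if it assigns to each polyhedron an interior point, is continuous in the Hausdorff metric, and satisfies $Z(AP)=A(Z(P))$ for every affine bijection $A$. This is Grünbaum's notion of an affine invariant point [3], required to be interior. We prove the following.

**Theorem B.** *Let $Z$ be any centre and let $2\le S\le U$. There is a polyhedron $P$ such that $(P,Z(P))$ has type $(S,U)$, some unstable vertex has degree $3$, and*
$$
v=\max(U,4),\qquad f=\max\bigl(S,\lceil v/2\rceil+2\bigr). \tag{2}
$$

Taking $Z$ to be the centroid gives Theorem A for $S\le U$. Taking $Z$ to be the Santaló point and passing to the polar gives it for $S>U$.

Some ingredients are old. Obtaining face numbers by cutting corners off pyramids goes back to Steinitz [4]. Creating equilibria by small truncations appears in [5] and [1], and the action of polarity on equilibria appears in [1]. The new ingredients are the shear, the planar description of tall pyramids, and the use of the Santaló point. No result of [1] is assumed.

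## 2. Preliminaries

### Recognizing the type

The *foot* of a point on a face or side is its orthogonal projection onto the plane of that face or the line of that side. *Inside* means in the relative interior, and *outside* means not in the closed face or side.

Let $K$ be a polyhedron or a convex polygon, and let $z$ be any point. For a vertex $x$ of $K$, put
$$
m(x)=\min\{\langle x-z,\,x-y\rangle:\ y\text{ is a vertex adjacent to }x\}.
$$
We say that $K$ *has $u$ peaks from $z$* if $m>0$ at exactly $u$ vertices, the *peaks*, and $m<0$ at all the others. This is an open condition on $z$.

If $p$ is the foot of $z$ on a face, then
$$
\langle x-z,\,x-y\rangle=\langle x-p,\,x-y\rangle\quad\text{for all $x,y$ in that face.} \tag{3}
$$

**Lemma 1.** *The pair $(P,z)$ has type $(S,U)$ if and only if $P$ has $U$ peaks from $z$, and the foot of $z$ is inside for $S$ faces and outside for all the others. The peaks are then the unstable equilibria.*

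*Proof.* The polyhedron lies in the cone spanned by its edges at a vertex $x$. Hence $x$ is an equilibrium exactly when $m(x)\ge0$, and an unstable one exactly when $m(x)>0$. The stable equilibria are exactly the feet that lie inside their faces.

An equilibrium $q$ is degenerate exactly when $\Pi\cap P$ is a face or an edge with $q$ on its relative boundary. So the degenerate equilibria are the feet lying on the boundaries of their faces and the vertices with $m=0$. ∎

### Polarity

If $0\in\operatorname{int}P$, the *polar* of $P$ is
$$
P^\circ=\{w:\langle w,x\rangle\le1\text{ for all }x\in P\}.
$$
Polarity interchanges faces and vertices, and $P^{\circ\circ}=P$.

**Lemma 2.** *If $(P,0)$ has type $(S,U)$, then $(P^\circ,0)$ has type $(U,S)$.*

*Proof.* The face of $P^\circ$ corresponding to a vertex $x$ of $P$ is given by $\langle w,x\rangle=1$ and $\langle w,y\rangle\le1$ for the neighbours $y$ of $x$. The foot of $0$ on this face is $w=x/|x|^2$, and
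$$
1-\langle w,y\rangle=\langle x,x-y\rangle/|x|^2 .
$$
So the foot is inside exactly when $m(x)>0$, and outside exactly when $m(x)<0$. The same holds with $P$ and $P^\circ$ interchanged. Apply Lemma 1. ∎

### The Santaló point

We use the following classical fact ([6]; see also [7, Proposition 10]).

**Fact.** *Every polyhedron $P$ has a unique interior point $z$, its Santaló point, such that $(P-z)^\circ$ has centroid $0$. The Santaló point is a centre.*

For completeness, here is the standard argument. If $h_P$ is the support function of $P$, the volume of $(P-z)^\circ$ is
$$
V_P(z)=\frac13\int_{\mathbb S^2}\bigl(h_P(\theta)-\langle z,\theta\rangle\bigr)^{-3}\,d\theta .
$$
This function is strictly convex on $\operatorname{int}P$. It tends to infinity at $\partial P$, because $(P-z)^\circ$ contains a fixed ball and a point of norm $1/\operatorname{dist}(z,\partial P)$. Its gradient is $4\int_{(P-z)^\circ}w\,dw$. Thus its unique minimizer is the unique point with the stated property.

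Affine equivariance follows from uniqueness and the identity $(LK)^\circ=L^{-\mathsf T}K^\circ$ for invertible linear $L$. Finally, if $P_n\to P$, then $V_{P_n}\to V_P$ uniformly on any small ball about the minimizer of $V_P$. By convexity, the minimizer of $V_{P_n}$ eventually lies in that ball. This proves continuity.

In Sections 3 and 4 we fix a centre $Z$, and the type of $P$ means the type of $(P,Z(P))$. The direction $e_3=(0,0,1)$ is called vertical.

## 3. Tall pyramids

Let $B$ be a convex polygon in the plane $x_3=0$. The centre of the pyramid with base $B$ and apex $a$ can be written uniquely as
$$
(1-\lambda)g+\lambda a,\qquad\text{with $g$ inside $B$ and }0<\lambda<1 .
$$
Any two pyramids over $B$ are related by an affine map fixing $B$ pointwise. Hence $g=g(B)$ and $\lambda$ do not depend on $a$.

Likewise, $g(AB)=A(g(B))$ for every affine bijection $A$ of the plane. In particular, $g$ is fixed by every affine symmetry of $B$. So for a triangle or a regular polygon, $g$ is the average of the vertices.

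**Lemma 3.** *Suppose that the foot of $g$ is inside for $s$ sides of $B$ and outside for the others. Let $p\notin\partial B$ be a point in the plane of $B$ from which $B$ has $u$ peaks. Then some pyramid over $B$ has type*
$$
(s+1,\,u+1)\ \text{ if $p$ is inside $B$},\qquad (s,\,u+1)\ \text{ if $p$ is outside $B$}.
$$

*Proof.* For $t>0$, put $z=p+te_3$ and $a=g+(z-g)/\lambda$. The pyramid with apex $a$ has centre $z$. The horizontal coordinates of $z$ and $a$ do not depend on $t$, and their heights are $t$ and $t/\lambda$. We check the conditions of Lemma 1 for large $t$.

*Vertices.* For each vertex $x$ of $B$,
$$
\langle x-z,x-a\rangle=\frac{t^2}{\lambda}+\text{const},\qquad
\langle a-z,a-x\rangle=\frac{(1-\lambda)t^2}{\lambda^2}+\text{const}.
$$
Both are positive for large $t$. So the apex is a peak, and by (3) the sign of $m(x)$ is the same for the pyramid from $z$ as for $B$ from $p$. The pyramid therefore has $u+1$ peaks.

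*The base.* The foot of $z$ on the base is $p$.

*Lateral faces.* Translate $z$ to the origin. The lateral edge belonging to $x$ now passes through the fixed point $(1-\lambda)(x-g)$, and its direction tends to the vertical as $t\to\infty$. The base recedes to height $-\infty$. Thus each lateral face converges, on bounded sets, to the infinite vertical strip through the corresponding side of $(1-\lambda)(B-g)$. The foot of the origin on the face converges to its foot on that side. For large $t$, it is therefore inside for $s$ lateral faces and outside for the others. ∎

Note that if $B$ has $u$ peaks from a point of $\partial B$, we may move that point slightly inside or slightly outside $B$. Lemma 3 then gives *both* types $(s+1,u+1)$ and $(s,u+1)$.

**Corollary 4.** *Theorem B holds if $U\le5$ or $S=U$.*

*Proof.* In these cases (2) reads $f=v=\max(U,4)$. It suffices to find a pyramid of type $(S,U)$ with this many vertices. Since $U\ge2$, one of its unstable vertices lies on the base, and so has degree $3$.

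**Types $(n,n)$ with $n\ge4$.** Take a regular $(n-1)$-gon and $p=g$. Then $s=u=n-1$.

**The remaining types with $U\le4$.** Take the triangle with vertices $(-1,0)$, $(0,1)$, $(5,0)$, so that $g=(4/3,1/3)$. For its three sides, the foot of a point $(\xi,\eta)$ is inside when, respectively,
$$
-1<\xi<5,\qquad -1<5\xi-\eta<25,\qquad -1<\xi+\eta<1 .
$$
At $g$ the middle expressions equal $4/3$, $19/3$ and $5/3$. Hence $s=2$.

From $p=(\xi,0)$, the values of $m$ at the three vertices have the signs of
$$
1+\xi,\qquad \min(1-\xi,\,1+5\xi),\qquad 5-\xi .
$$
This gives all five types:

| $p$ | position | $u$ | types |
|---|---|---|---|
| $(6,0)$ | outside $B$ | $1$ | $(2,2)$ |
| $(2,0)$ | on $\partial B$ | $2$ | $(2,3)$, $(3,3)$ |
| $(0,0)$ | on $\partial B$ | $3$ | $(2,4)$, $(3,4)$ |

**Types with $U=5$.** Take the trapezoid with vertices $(\pm2\tau,0)$ and $(\pm\tau,1)$, where $0<\tau<1$. From the boundary point $p=(0,0)$, we have $m=2\tau^2$ at the lower vertices and $m=\min(2\tau^2,1-\tau^2)$ at the upper ones. So $u=4$.

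By symmetry, $g=(0,\gamma)$ with $0<\gamma<1$. Changing $\tau$ is a horizontal stretch, so $\gamma$ does not depend on $\tau$. The feet of $g$ on the parallel sides are their midpoints. Its feet on the other two sides are inside if $\gamma<1-\tau^2$ and outside if $\gamma>1-\tau^2$.

Thus $\tau$ near $1$ gives $s=2$ and the types $(2,5)$, $(3,5)$. Taking $\tau$ near $0$ gives $s=4$ and the types $(4,5)$, $(5,5)$. ∎

## 4. Cut and shear

**Lemma 5.** *Suppose that $P$ has type $(S,U)$, $f$ faces, $v$ vertices, and an unstable vertex $q$ of degree $3$. Let $\sigma\in\{0,1\}$. Then there is a polyhedron of type $(S+\sigma,U+2)$ with $f+1$ faces, $v+2$ vertices, and an unstable vertex of degree $3$.*

*Proof.* After a similarity, $Z(P)=0$ and $q=e_3$. Since $q$ is unstable, it is the unique highest point of $P$.

*Cut.* For small $\varepsilon>0$, let $P_\varepsilon=P\cap\{x_3\le1-\varepsilon\}$. The vertex $q$ is replaced by a horizontal triangle $T$ whose vertices have degree $3$. So $P_\varepsilon$ has $f+1$ faces and $v+2$ vertices.

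*Choose a target.* Label the vertices of $T$ as $a,b,c$, with $ab$ a longest side. The foot $p_0$ of $c$ on $ab$ is inside that side. We have
$$
\langle a-p_0,a-b\rangle>0,\qquad
\langle a-p_0,a-c\rangle=|a-p_0|^2,\qquad
\langle c-p_0,c-a\rangle=|c-p_0|^2,
$$
and the same with $a$ and $b$ interchanged. So $T$ has three peaks from $p_0$, and hence from every point close enough to $p_0$. Choose such a point $p$ in the plane of $T$, within distance $\varepsilon$ of $p_0$. Take it inside $T$ if $\sigma=1$, and outside $T$ if $\sigma=0$.

*Shear.* Let $z=Z(P_\varepsilon)$, and let $z'=(p_1,p_2,z_3)$ be the point at the same height directly below $p$. The shear
$$
A(x)=x+\frac{1-\varepsilon-x_3}{1-\varepsilon-z_3}\,(z'-z)
$$
fixes the plane of $T$ pointwise and sends $z$ to $z'$. Therefore $P'=AP_\varepsilon$ has $T$ as a face, its centre is $z'$, and the foot of its centre on $T$ is exactly $p$.

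As $\varepsilon\to0$, we have $p\to q$, and $z\to0$ by continuity of $Z$. Hence $z'\to0$ and $A$ tends to the identity. We check the conditions of Lemma 1 for $(P',z')$ when $\varepsilon$ is small.

*Old vertices.* Let $x\ne q$ be a vertex of $P$. The vertex $Ax$ and its neighbours in $P'$ converge to $x$ and its neighbours in $P$. So $m(Ax)$ eventually has the same nonzero sign as $m(x)$. These vertices give $U-1$ peaks.

*Old faces.* Each face of $P'$ other than $T$ converges to the corresponding face of $P$, and the foot of $z'$ on it converges to the foot of $0$. The limiting foot is not on the boundary of its face. So the foot is eventually inside for $S$ of these faces and outside for the others.

*The new face.* The foot on $T$ is $p$, which is inside if $\sigma=1$ and outside if $\sigma=0$.

*New vertices.* Let $x$ be a vertex of $T$. For its two neighbours $y$ in $T$, the product $\langle x-z',x-y\rangle$ is positive by (3) and the choice of $p$. Its third neighbour is $Ar$ for a neighbour $r$ of $q$ in $P$, and
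$$
\langle x-z',\,x-Ar\rangle\longrightarrow\langle q,\,q-r\rangle>0 .
$$
So all three vertices of $T$ are peaks.

Thus $P'$ has type $(S+\sigma,U+2)$, and the vertices of $T$ are unstable vertices of degree $3$. ∎

## 5. Proofs of the theorems

**Proof of Theorem B.** We use induction on $U$. By Corollary 4, we may assume that $U\ge6$ and $S<U$. We need $v=U$ vertices and $f=\max(S,\lceil U/2\rceil+2)$ faces.

Put $\sigma=0$ if $S=2$, and $\sigma=1$ otherwise. Then $2\le S-\sigma\le U-2$ and $U-2\ge4$. By induction, there is a polyhedron of type $(S-\sigma,U-2)$ with an unstable vertex of degree $3$. It has $U-2$ vertices, and in both cases its number of faces is
$$
\max\bigl(S-\sigma,\lceil U/2\rceil+1\bigr)=f-1 .
$$
Apply Lemma 5. ∎

**Proof of Theorem A.** *Lower bound.* Let $P\in(S,U)^E$. Euler's formula and the inequalities $2e\ge3f$ and $2e\ge3v$ show that $(f,v)$ is polyhedral. Clearly $f\ge S$ and $v\ge U$. By (1), $C(P)\ge2R(S,U)$.

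*Upper bound for $S\le U$.* Every polyhedral pair with $f\ge S$ and $v\ge U$ satisfies
$$
v\ge\max(U,4),\qquad f\ge\max\bigl(S,\lceil v/2\rceil+2\bigr).
$$
So, for any centre, the polyhedron of Theorem B attains the minimum defining $R(S,U)$. Take $Z$ to be the centroid. We obtain $P\in(S,U)^E$, and (1) gives $C(P)=2R(S,U)$.

*Upper bound for $S>U$.* Apply Theorem B to the pair $(U,S)$, with $Z$ the Santaló point. Translate the resulting polyhedron $Q$ so that its Santaló point is $0$. Then $Q^\circ$ has centroid $0$, and $Q^\circ\in(S,U)^E$ by Lemma 2. Polarity preserves $f+v$, and $R$ is symmetric in its arguments. Hence
$$
C(Q^\circ)=2R(U,S)=2R(S,U).\qquad∎
$$
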